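\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Integral bases of pseudo $H$-type algebras]{A short proof that pseudo $H$-type Lie algebras have integral orthonormal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furutani and Markina proved that every general (or pseudo) $H$-type Lie algebra has an orthonormal basis with structure constants $0,\pm1$. We give a one-page proof that treats all signatures and all admissible modules at once. It uses only averaging over a finite group and the fact that commuting symmetric operators on a Euclidean space have a common eigenvector.
\end{abstract}

\maketitle

\section{Introduction}

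All vector spaces are real and finite-dimensional. A \emph{scalar product} $\la\cdot,\cdot\ra$ is a non-degenerate symmetric bilinear form of any signature. A basis is \emph{orthonormal} if its vectors are pairwise orthogonal and satisfy $\la v,v\ra=\pm1$.

Let $\mathfrak n$ be a two-step nilpotent Lie algebra with a scalar product that is non-degenerate on the centre $Z$. Put $V=Z^\perp$, and for $z\in Z$ define $J_z\colon V\to V$ by
\begin{equation}\label{eq:J}
\la J_zu,v\ra=\la z,[u,v]\ra .
\end{equation}
The algebra is of \emph{general $H$-type}, or \emph{pseudo $H$-type}, if
\begin{equation}\label{eq:H}
\la J_zu,J_zv\ra=\la z,z\ra\la u,v\ra\qquad(z\in Z,\ u,v\in V).
\end{equation}
These algebras were introduced by Kaplan \cite{Ka} in the positive definite case and by Ciatti \cite{Ci} in general.

For any scalar product space $Z$, let $\Cl(Z)$ be the Clifford algebra with relations $z^2=-\la z,z\ra$. An \emph{admissible module} is a non-zero $\Cl(Z)$-module $V$ with a scalar product for which each $z\in Z$ acts by a skew-adjoint operator $J_z$. Such a module satisfies \eqref{eq:H}. We prove the following.

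\begin{theorem}[Furutani--Markina {\cite[Theorems 1 and 2]{FM14}}]\label{th:main}
Let $Z$ be a scalar product space and let $z_1,\dots,z_n$ be any orthonormal basis of $Z$.
\begin{enumerate}
\item[(a)] If $V\oplus Z$ is a general $H$-type algebra with centre $Z$, then $V$ has an orthonormal basis $v_1,\dots,v_m$ such that each bracket $[v_\alpha,v_\beta]$ is either $0$ or $\pm z_k$ for some $k$. In particular, all structure constants are $0$ or $\pm1$.
\item[(b)] Admissible $\Cl(Z)$-modules exist. Each of them, and in particular each one of minimal dimension, has an orthonormal basis $v_1,\dots,v_m$ that every $J_{z_k}$ permutes up to sign. Thus $\la J_{z_k}v_\alpha,v_\beta\ra\in\{0,\pm1\}$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Crandall and Dodziuk \cite{CD} proved the positive definite case. They use the classification of Clifford modules, explicit complex, quaternionic and octonionic models for $\dim Z\le8$, and graded tensor products. Furutani and Markina \cite{FM14} proved the general case. They construct bases separately for more than twenty signatures of $Z$, and reach the others through isomorphisms of Clifford algebras, tensor products and Bott periodicity.

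Their later paper \cite{FM23} describes such bases for minimal admissible modules in terms of maximal groups of commuting isometric involutions, and classifies them for $\dim Z\le16$; see also the summary in \cite[Section 3.1]{FMN}. It builds on the structure theory of minimal admissible modules and on \cite{FM14}. The weaker property of having rational structure constants has also been studied through Lie triple systems \cite{Eb,AFMV}.

\subsection*{What is new}
The contribution of this note is the proof. As in \cite{FM14,FM23}, the basis is built from the orbit of a common eigenvector $w$ of commuting involutions. For an indefinite form this plan meets two obstacles. The vector $w$ may be null, and even if it is not, its orbit need not be orthogonal \cite[Remark 3.1, Example B]{FM23}. In \cite{FM14} the first is handled by finding the signatures of eigenspaces with the help of ``complementary operators'' (Lemmas 6--8). The second is handled by successive corrections of $w$, each of which solves a quadratic equation (Lemmas 3 and 4).

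We remove both obstacles in one step: \emph{we represent the indefinite form by a symmetric operator $S$ on a Euclidean space, and include $S$ in the commuting family}. Then every common eigenvector works. No classification, periodicity, reduction to minimal modules, signature computation or correction of $w$ is needed. To my knowledge this argument has not appeared before.

The other ingredients are classical. The use of the finite group generated by Clifford generators goes back to Eckmann \cite{Ec}. Step 2 below adapts the familiar argument that a Pauli operator has expectation $0$ or $\pm1$ in a stabilizer state; see \cite{Go} for that formalism. No result from any of these papers is assumed.

\section{The proof}

The particular signs in the Clifford relations play no role, so we do not keep track of them.

\begin{proposition}\label{pr:key}
Let $J_1,\dots,J_n$ be operators on a scalar product space $V$ such that
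\begin{equation}\label{eq:signs}
J_i^2=\pm I,\qquad J_iJ_j=\pm J_jJ_i,\qquad \la J_iu,J_iv\ra=\pm\la u,v\ra ,
\end{equation}
where each sign may depend on the indices, but not on $u,v\in V$. Then $V$ has an orthonormal basis that every $J_i$ permutes up to sign.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. The operators $\pm J_{i_1}\cdots J_{i_k}$, with $k\ge0$ and $i_1<\dots<i_k$, form a finite group $G$. By \eqref{eq:signs}, all $g,h\in G$ satisfy
\begin{equation}\label{eq:G}
g^2=\pm I,\qquad gh=\pm hg,\qquad \la gu,gv\ra=\pm\la u,v\ra .
\end{equation}

\smallskip\noindent\emph{Step 1: choice of a vector $w$.}
By averaging over $G$, choose a $G$-invariant positive definite inner product $(\cdot,\cdot)$ on $V$. Transposes, and the words \emph{symmetric} and \emph{skew}, refer to this inner product. Write
\[
\la u,v\ra=(u,Sv),
\]
so that $S$ is symmetric and invertible. For $g\in G$, invariance and \eqref{eq:G} give $g^T=g^{-1}=\pm g$ and $g^{-1}Sg=g^TSg=\pm S$. Hence \emph{each member of $G\cup\{S\}$ is symmetric or skew, and any two members commute or anticommute.}

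Extend $\{S\}$ to a maximal set $A\subseteq G\cup\{S\}$ of pairwise commuting symmetric operators. By the spectral theorem, the members of $A$ have a common eigenvector $w\ne0$. Since $Sw=\lambda w$ with $\lambda\neq0$, we have
\begin{equation}\label{eq:w}
\la u,w\ra=\lambda\,(u,w)\qquad\text{for all }u\in V.
\end{equation}
In particular $\la w,w\ra\ne0$, and we rescale $w$ so that $\la w,w\ra=\pm1$.

\smallskip\noindent\emph{Step 2: if $g\in G$ and $\la gw,w\ra\neq0$, then $gw=\pm w$.}
By \eqref{eq:w} we have $(gw,w)\ne0$. So $g$ is not skew, and is therefore symmetric. Let $a\in A$ and write $aw=\mu w$, where $\mu\ne0$ because $a$ is invertible. Then
\[
(agw,w)=(gw,aw)=\mu\,(gw,w)=(gaw,w).
\]
This number is non-zero, so $ag\neq-ga$, and therefore $ag=ga$. By maximality, $g\in A$. Thus $w$ is an eigenvector of $g$, and the eigenvalue is $\pm1$ because $g$ preserves $(\cdot,\cdot)$.

\smallskip\noindent\emph{Step 3: the basis.}
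In this step orthogonality refers to $\la\cdot,\cdot\ra$. For $g,h\in G$ we have $\la gw,hw\ra=\pm\la h^{-1}gw,w\ra$. So $\la gw,gw\ra=\pm1$, and by Step 2 any two vectors of the orbit $Gw$ are orthogonal or equal up to sign. Choosing one vector from each pair $\{x,-x\}\subseteq Gw$ gives an orthonormal basis of $W=\operatorname{span}Gw$, which $G$ permutes up to sign.

In particular $W$ is non-degenerate, so $V=W\oplus W^\perp$ with $W^\perp$ non-degenerate. The space $W^\perp$ is $G$-invariant, since $\la gu,x\ra=\pm\la u,g^{-1}x\ra=0$ for $u\in W^\perp$ and $x\in W$. The induction hypothesis, applied to $W^\perp$, supplies the rest of the basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $J_k=J_{z_k}$ and $\varepsilon_k=\la z_k,z_k\ra=\pm1$.

(a) By \eqref{eq:J}, $J_z$ is skew-adjoint for $\la\cdot,\cdot\ra$, so \eqref{eq:H} gives $J_z^2=-\la z,z\ra I$. Polarizing gives $J_kJ_l=-J_lJ_k$ for $k\ne l$. Thus \eqref{eq:signs} holds. In the basis given by Proposition \ref{pr:key}, the coefficient of $z_k$ in $[v_\alpha,v_\beta]$ is $\varepsilon_k\la J_kv_\alpha,v_\beta\ra$. It equals $\pm1$ if $J_kv_\alpha=\pm v_\beta$, and $0$ otherwise. The first case occurs for at most one $k$, because polarizing \eqref{eq:H} in $z$ gives $\la J_kv_\alpha,J_lv_\alpha\ra=0$ for $k\neq l$.

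(b) An admissible module satisfies \eqref{eq:signs}, so Proposition \ref{pr:key} gives the basis. For existence, let $\Cl(Z)$ act on itself by left multiplication. It has the standard basis of ordered monomials $z_P=\prod_{i\in P}z_i$, where $P\subseteq\{1,\dots,n\}$. Declare these orthogonal, with $\la z_P,z_P\ra=\prod_{i\in P}\varepsilon_i$. Since $z_kz_P=\pm z_{P\triangle\{k\}}$, we have $\la z_ku,z_kv\ra=\varepsilon_k\la u,v\ra$. Replacing $v$ by $z_kv$ gives $\la z_ku,v\ra=-\la u,z_kv\ra$. So this module is admissible, and hence there is also an admissible module of minimal dimension.
\end{proof}

\section{Consequences and an example}

\subsection*{Minimal modules}
The subspace $W$ of Step 3 is itself an admissible module whenever $V$ is. So if $V$ has minimal dimension, then $W=V$, and the whole basis consists of vectors $\pm J_{i_1}\cdots J_{i_k}w$ for a single vector $w$. This is the form of the bases in \cite{FM14}. Unless $V$ is negative definite, some basis vector is positive, and replacing $w$ by it gives $\la w,w\ra=1$.

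\subsection*{Lattices}
The simply connected group of a general $H$-type algebra $\mathfrak n$ is the space $\mathfrak n$ with the product $X*Y=X+Y+\frac12[X,Y]$. As in \cite{CD}, put
\[
\Gamma=\bigoplus_\alpha\mathbb Z\,v_\alpha\ \oplus\ \bigoplus_k\tfrac12\mathbb Z\,z_k .
\]
By Theorem \ref{th:main}(a), $\Gamma$ is a discrete subgroup. Multiplying any point by a suitable element of the first summand, and then by one of the second, brings all its coordinates into $[0,1]$. So $\Gamma$ is cocompact, and every simply connected general $H$-type group has a lattice.

\subsection*{The role of $S$}
Let $Z$ be negative definite of dimension $3$, and put $\Omega=J_1J_2J_3$. This operator is self-adjoint for $\la\cdot,\cdot\ra$, and $\la\Omega w,w\ra$ need not vanish for a unit vector $w$. In \cite{FM14}, $w$ is therefore replaced by $w+t\Omega w$ for a root $t$ of a quadratic equation. However, $\Omega^2=-I$, so $\Omega$ is skew for the Euclidean product $(\cdot,\cdot)$. By \eqref{eq:w}, every eigenvector $w$ of $S$ already satisfies $\la\Omega w,w\ra=0$.

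\end{document}
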